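# Splitting of structures and exact intermittency exponents in a passive scalar model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional white-in-time passive scalar model is solved at large Péclet number, without any expansion in the roughness, for a velocity that is Brownian in space. The peaks of the scalar gradient are shown to split across the scales according to a universal binary fragmentation. Structure functions behave as $r\,[\ln(r/\eta)]^{\lambda_p}$. The anomalous exponents are obtained exactly at all orders $p\ge2$; for example, $\lambda_4=(1+\sqrt7)/2$.

PACS numbers: 47.27.-i, 47.10.+g, 05.40.-a

A scalar stirred by a turbulent flow concentrates its gradients in narrow structures, whose statistics one would like to deduce from the equations of motion. For white-in-time velocities the correlation functions obey closed equations [1], and anomalous exponents are the degrees of their zero modes [2]. Beyond the pair correlation, the known values in rough flows come from expansions around special limits or from numerics.

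Vergassola and Mazzino [3] introduced a one-dimensional model with velocity structure function proportional to $|x|^\xi$. They found $\zeta_n=n-\xi n(n-1)/2+O(\xi^2)$ for even $n$, and compared its Padé approximants with simulations dominated by strong peaks. The order $\xi^2$ was computed in Ref. [4], and the smooth case was solved in Ref. [5]. The recent rigorous results of Armstrong and Zahedi [6], for frozen incompressible flows, also concern the leading order in a small exponent. Gawędzki and Vergassola [7] showed that trajectories coalesce at zero diffusivity when $\xi\ge1$ (see also [8]), which leads to the shock-like scaling $\zeta_p=1$.

We consider the borderline $\xi=1$, which Ref. [3] singled out and left open. At this value the diffusivity is felt throughout the inertial range. It gives each peak an internal structure, and it multiplies the shock-like scaling by anomalous powers of a logarithm. We determine both exactly. To our knowledge neither was known beyond the pair correlation.

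The model is

$$\partial_t\phi+\nabla(v\phi)=\kappa\nabla^2\phi+f \tag{1}$$

on a circle of length $L$, in the Stratonovich sense. The velocity is Gaussian, with $\langle v(x,t)v(0,0)\rangle=\delta(t)[D_0-S(x)]$. The diffusive scale is $\eta=2\kappa/D$. We assume that $S$ is smooth and that, for a fixed $K$ and $|x|\le L/2$,

$$\big|S(x)-D|x|(1-|x|/L)\big|\le KD\eta,\qquad |S'(x)|\le KD. \tag{2}$$

This holds for a $k^{-2}$ spectrum truncated at any wave number $k\gtrsim1/\eta$.

We treat two stationary states. In the *unforced* state $f=0$ and $\int\phi=1$, so that $\phi\ge0$; it describes a scalar with an imposed mean gradient. In the *forced* state, that of Ref. [3], $\int\phi=0$ and $f$ is Gaussian, white in time and independent of $v$. Its spatial covariance is $F_L(x)=DL^{-3}F(x/L)$, where $F\ne0$ is a fixed smooth covariance with zero integral. We write

$$\delta\theta=\int_0^r\phi\,dx,\qquad S_p(r)=\langle|\delta\theta|^p\rangle,\qquad T=\ln\frac L\eta,\qquad s=\frac{\ln(r/\eta)}{T}.$$

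The exponents are fixed by $\lambda_0=\lambda_1=0$, $\lambda_n\ge1$ for $n\ge2$, and

$$\lambda_n=\sum_{k=0}^n(-1)^k\binom nk\lambda_k,\qquad \lambda_n(\lambda_n-1)=-\sum_{k=0}^n(-1)^k\binom nk\lambda_k(\lambda_k-1). \tag{3}$$

The first relation gives the odd orders and the second the even ones. Thus $\lambda_2=1$, $\lambda_3=3/2$, and

$$\lambda_4=\frac{1+\sqrt7}2\simeq1.823,\quad \lambda_5=\frac{5(\sqrt7-1)}4\simeq2.057,\quad \lambda_6=\frac12+\sqrt{\frac{302-105\sqrt7}8}\simeq2.239.$$

We shall show that there is a measure $\nu$ on $(0,1)$, symmetric under $u\to1-u$, such that

$$\lambda_p=\int\big[1-u^p-(1-u)^p\big]\,\nu(du) \tag{4}$$

for integers $p\ge1$. This formula defines $\lambda_p$ for real $p\ge1$. Our results hold as $T\to\infty$, with $s,s'\in(0,1)$ fixed.

**(A)** *In the unforced state, draw $n$ points independently with density $\phi$. For $t\ge0$, group them into blocks by linking points closer than the scale $r$ with $s=e^{-t}$. The finite-dimensional distributions of this partition, averaged over $v$, converge to those of a Markov chain started from one block. In this chain each block of size $k$ splits, independently of the others, into any two given parts of sizes $j$ and $k-j$ at rate $2\int u^j(1-u)^{k-j}\nu(du)$.*

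**(B)** *In the unforced state, for real $p\ge1$ and integer $n\ge2$,*

$$\frac Lr\,S_p(r)\to s^{\lambda_p},\qquad \langle\phi^n\rangle=\frac{\eta^{1-n}}{L}\,T^{-\lambda_n+o(1)}. \tag{5}$$

**(C)** *In the forced state, for real $p\ge2$, the quantity $(L/r)S_p(r)$ stays bounded away from $0$ and $\infty$, and*

$$\frac{S_p(r)/r}{S_p(r')/r'}\to\Big(\frac s{s'}\Big)^{\lambda_p}. \tag{6}$$

The limit in (A) is a homogeneous fragmentation in the sense of Bertoin [9]. As the resolution is refined, each peak breaks into fractions $u$ and $1-u$ at rate $\nu(du)$. Splitting measures of this kind also describe sticky flows [10], where they depend on the microscopic model. Here $\nu$ is universal.

Let us now derive these results. We set $D=\eta=1$ and $W=1+S$, so that $c(1+|x|)\le W\le C(1+|x|)$ for $|x|\le L/2$. Positive constants $c,C$ do not depend on $T$. The correlations $C_n=\langle\phi(x_1)\cdots\phi(x_n)\rangle$ satisfy the usual closed equations

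$$\mathcal L^*C_n+\sum_{a<b}F_L(x_a-x_b)\,C_{n-2}=0,\qquad \mathcal L=-\sum_{a<b}W(x_a-x_b)\,\partial_a\partial_b, \tag{7}$$

where $C_{n-2}$ depends on the remaining points, and the source is absent in the unforced state.

We use only translation-invariant functions. On them $\mathcal L$ is the generator of $n$ particles advected by $v$ with independent molecular noises. In particular $\mathcal LU\ge0$ when $U$ is convex. Define $\Gamma$ by $\mathcal L(GH)=G\mathcal LH+H\mathcal LG+2\Gamma(G,H)$. For two intervals $I,I'$ whose ends are particles, (2) gives

$$\Gamma(|I|,|I'|)=|I\cap I'|-|I||I'|/L+O(1). \tag{8}$$

Disjoint gaps are thus almost uncorrelated, as in the diffusionless flows of Ref. [11]. This is where $\xi=1$ enters.

We first prove a local law for approximate solutions of (7). For this purpose we allow any $L\ge e^T$.

Let $R$ be the length of the shortest arc containing the particles. Put $\tau_{ab}=T^{-1}\ln(x_b-x_a)$ if $x_b-x_a\ge1$, and $\tau_{ab}=0$ otherwise, with differences taken in $(-L/2,L/2]$. Let $\tau_A$ be the maximum of $\tau_{ab}$ over $a,b\in A$, and $\tau$ the maximum over all particles.

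A *test function of level* $y$ is a smooth $H$ with $|\nabla H|\le1$, supported in $\{R\le e^{yT}\}$. A sequence $\sigma=\sigma_T$ of positive measures with bounded masses is *balanced below* $h\in(0,1]$ if, for every $y<h$,

$$T\int\mathcal LH\,d\sigma\to0\quad\text{uniformly over test functions of level }y.$$

This property survives conditioning on larger scales. A *weight of level* $h'$, with $0<h'<h$, is a fixed smooth function $\psi\ge0$ of the $\tau_{ab}$. It must be independent of each $\tau_{ab}$ on $[0,h']$, and supported in $\{\tau\le y\}$ for some $y<h$. Every derivative of $\psi$ falls on a distance at least $e^{h'T}$, so

$$|\nabla\psi|+|\mathcal L\psi|+\Gamma(\psi,\psi)=O(e^{-h'T}).$$

Let $H$ be a test function of level $y'<h'$ for a subset $A$ of the particles. Then $|H|+\Gamma(H,H)=O(e^{y'T})$. Hence $\psi\mathcal LH-\mathcal L(\psi H)$ is exponentially small in $T$, and $\psi H$ is a bounded multiple of a test function. Therefore *the marginal of $\psi\sigma$ on $A$ is balanced below $h'$.*

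The exponents will come from a balance between gaps and collisions. For a group of small extent, let $x_{(1)}\le\dots\le x_{(n)}$ be the ordered positions, $\bar x$ their mean, and $g_j=x_{(j+1)}-x_{(j)}$ the gaps. The functions

$$U_j=\sum_{i\le j}(\bar x-x_{(i)})$$

are convex, with $U_0=U_n=0$. They satisfy $g=\Delta U$, where $(\Delta U)_j=2U_j-U_{j-1}-U_{j+1}$.

A tilde denotes the average over independent shifts of the $x_a$, with a fixed smooth even density supported in $[-1,1]$. The *flux* $w_j^{(n)}=\mathcal L\tilde U_j\ge0$ is a smoothed collision rate across the $j$-th gap. When $g_k>2$,

$$w^{(n)}_j=\begin{cases}w_j^{(k)}\ \text{of the }k\text{ leftmost particles},&j<k,\\ 0,&j=k,\\ w_{j-k}^{(n-k)}\ \text{of the other particles},&j>k.\end{cases} \tag{9}$$

Moreover,

$$\sum_jw_j^{(n)}=\sum_{a<b}w_1^{(2)}(x_a,x_b), \tag{10}$$

$$\sum_{a=1}^{n+1}w_j^{(n)}(x\setminus x_a)=(n-j)\,w_j^{(n+1)}+j\,w_{j+1}^{(n+1)}. \tag{11}$$

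Indeed, the $U_j$ obey the same identities up to linear functions, which $\mathcal L$ annihilates. For (10), use $2\sum U_j=\sum_{a<b}|x_a-x_b|$. For (11), note that removing a particle of rank $i\le j$ replaces $x_{(i)}$ by $x_{(j+1)}$ among the $j$ leftmost.

We now define $\lambda_n$ in another way, and recover (3) later. Starting from $\lambda_1=0$, let $M_n$ be the matrix with indices $1\le j,k\le n-1$ and entries

$$M_n(j,k)=\begin{cases}\beta_k(j),&j<k,\\ -(\lambda_k+\lambda_{n-k})/2,&j=k,\\ \beta_{n-k}(j-k),&j>k.\end{cases} \tag{12}$$

Let $\lambda_n-1$ be its Perron eigenvalue, and $\beta_n$ the positive eigenvector with $\sum_j\beta_n(j)=\lambda_n$. By induction the off-diagonal entries are positive and $\beta_n(j)=\beta_n(n-j)$. The column sums are $(\lambda_k+\lambda_{n-k})/2$. Hence $\lambda_n\ge1$ and

$$\lambda_n(\lambda_n-1)=\sum_{k=1}^{n-1}\beta_n(k)\lambda_k. \tag{13}$$

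Let $b_n$ solve $\Delta b_n=\beta_n$ with $b_n(0)=b_n(n)=0$. Summing this equation gives $b_n(1)=b_n(n-1)=\lambda_n/2$.

**Local law.** *Let $\sigma$ be balanced below $h$, for $n\ge2$ particles. Every subsequence has a further subsequence along which, for some $m\ge0$ and all $s\in(0,h)$,*

$$\sigma(\tau\le s)\to m\,s^{\lambda_n},\qquad T\int_{\tau\le s}w_j^{(n)}\,d\sigma\to m\,b_n(j)\,s^{\lambda_n-1}. \tag{14}$$

We begin with two particles at separation $x$. Let $\chi(x)$ be smooth, even and supported in $|x|\le e^{yT}$, with $y<h$ and $\int|\chi|/W\le CT$. If $\int\chi/W=0$, the equation $H''=\chi/(TW)$ defines a bounded multiple of a test function, so $\int\chi\,d\sigma\to0$.

Subtracting a multiple of one reference bump from a general $\chi$, we obtain along a subsequence

$$\int\chi\,d\sigma=\frac mT\int_0^\infty\frac\chi W\,dx+o(1).$$

Now $\int_0^{e^{sT}}dx/W=sT+O(1)$ and $\int_0^\infty w_1^{(2)}dx/W=1/2$. This gives (14) with $\lambda_2=1$ and $b_2(1)=1/2$. Note that $mh$ is at most the limiting mass.

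Apply this to the pair marginals of $\psi\sigma$, for any $n$ and any weight of level $h'$. By (10),

$$\limsup\,T\int\psi\sum_jw_j\,d\sigma\le\frac C{h'}\limsup\int\psi\,d\sigma, \tag{15}$$

where $C$ depends only on $n$. The pair law also gives $\limsup\sigma(\tau\le\delta)=O(\delta)$.

Next we show that two disjoint intervals rarely have the same logarithmic length. Let $\psi$ be a weight of level $h'$, and let $\chi\ge0$ be smooth with compact support in $(0,h')$. Take $g=x_b-x_a$ and $g'=x_d-x_c$, where either $b=c$, or $\tau_{bc}\ge h'$ on the support of $\psi$. Put $\psi_1=\psi\,\chi(\tau_{ab})\chi(\tau_{cd})$. We claim that

$$\limsup\int_{|\tau_{ab}-\tau_{cd}|\le\delta}\psi_1\Big(1+T\sum_jw_j\Big)d\sigma\le C\delta, \tag{16}$$

with $C$ independent of $\delta$.

Set $\epsilon=1/(\delta T)$ and $u=g/(g+g')$. Define $Z$ by

$$u(1-u)Z''=-\epsilon\,[u(1-u)]^\epsilon,\qquad Z(0)=Z(1)=0.$$

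For $\epsilon\le1$ we have $|Z'|\le C$. Thus $H_0=(g+g')Z(u)$ has bounded gradient, $|H_0|\le C\min(g,g')$, and

$$(g\,\partial_g^2+g'\partial_{g'}^2)H_0=u(1-u)Z''.$$

On the support of $\psi_1$, (8) gives $\Gamma(g,g)=g$ and $\Gamma(g',g')=g'$ up to exponentially small relative errors. It also shows that $\Gamma(g,g')/\min(g,g')$ is exponentially small. Derivatives of the factors $\chi$ contribute $O(1/T)$, and those of $\psi$ are negligible as before. Hence

$$\mathcal L(\psi_1H_0)=-\epsilon\,\psi_1[u(1-u)]^\epsilon+O(1/T),$$

uniformly in $\epsilon\le1$. Since $\sigma$ is balanced,

$$\limsup\int\psi_1[u(1-u)]^\epsilon d\sigma\le C\delta.$$

For $|\tau_{ab}-\tau_{cd}|\le2\delta$, the factor $[u(1-u)]^\epsilon$ is bounded below. This proves the bound on the mass in (16). The bound on the flux follows from (15), applied to $\psi_1$ times a smooth cutoff in $(\tau_{ab}-\tau_{cd})/\delta$. The level of this weight does not depend on $\delta$.

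We can now prove (14) for $n\ge3$ by induction. Along a subsequence, the distributions of $\tau$ under $\sigma$, $(g_k/R)\sigma$ and $Tw_j\sigma$ converge vaguely on $[0,h)$ to measures $P$, $Q_k$ and $J_j$. The $J_j$ are locally finite by (15). We have $P(\{0\})=0$ and $P=\sum Q_k$ on $(0,h)$. Write $J_j(s)=J_j([0,s])$. Two relations link $Q$ and $J$.

For the first, take $H=\tilde g_k\,\Phi(T^{-1}\ln\tilde R)$, where $\tilde R=\sum\tilde g_j$. Here $\Phi$ is smooth, constant up to some positive value of its argument, and zero near $h$ and beyond.

The gradient of $\tilde g_j$ is an average of gradients of differences $x_b-x_a$, whose ends lie within distance $2$ of the ends of the $j$-th gap. So (8) gives

$$\Gamma(\tilde g_j,\tilde g_k)=\delta_{jk}g_k+O(1+R^2/L).$$

Also $\mathcal L\tilde g=\Delta w$ and $\mathcal L\tilde R=w_1+w_{n-1}$. The chain rule then yields

$$T\mathcal LH=T\Phi\,(\Delta w)_k+\Phi'\,\frac{g_k}R+\Phi'\,\frac{\tilde g_k}{\tilde R}\,(w_1+w_{n-1})+O(1/T).$$

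The third term integrates to $O(1/T)$ by (15). In the limit, $\int\Phi'\,dQ_k+\int\Phi\,d(\Delta J)_k=0$. Thus $Q_k$ has a density $q_k\ge0$ on $(0,h)$, given by

$$q(s)=\Delta J(s). \tag{17}$$

The second relation says that collisions take place inside one of the two subgroups separated by the largest gap. Put $c_{jk}=b_k(j)$ for $j\le k$ and $c_{jk}=b_{n-k}(j-k)$ for $j\ge k$, with $b_1=0$. We claim that, on $(0,h)$,

$$dJ_j=\frac1s\sum_kc_{jk}\,q_k\,ds. \tag{18}$$

Let $\Phi\ge0$ be smooth with compact support in $(0,h)$, and let $\delta$ be small. Write $\Phi=\sum_i\Phi_i$ using a smooth partition of unity, with $\Phi_i$ supported in $(z_i,z_i+\delta)$. Let $\chi_i$ be a smooth cutoff equal to $1$ below $z_i-\delta$ and to $0$ above $z_i-\delta/2$. For each nonempty proper subset $A$, choose $a\in A$ and $b\notin A$, and set

$$\psi_{A,i}=\Phi_i(\tau_{ab})\prod_{c,d\in A}\chi_i(\tau_{cd})\prod_{c,d\notin A}\chi_i(\tau_{cd}).$$

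This is a weight of level $z_i-\delta$. On its support $A$ lies to the left of its complement, and $g_k/R=1-o(1)$ for $k=|A|$.

Put $s_i=z_i-2\delta$. For $j<k$, (9) and the induction hypothesis for the marginal on $A$ give

$$T\int_{\tau_A\le s_i}w_j\,\psi_{A,i}\,d\sigma=\frac{c_{jk}}{s_i}\int_{\tau_A\le s_i}\psi_{A,i}\,d\sigma+o(1).$$

For $j>k$ the same holds with $\tau_{A^c}$ in place of $\tau_A$. For $j=k$ both integrands vanish, since $w_k=0$ and $c_{kk}=0$.

We sum over $A$ and $i$. Let $\mathcal E$ be the set where $\tau$ is near the support of $\Phi$ and at least two gaps exceed $e^{(\tau-4\delta)T}$. On $\mathcal E$ there are three particles with $\tau_{ab},\tau_{bc}\in[\tau-4\delta,\tau]$. By (16), its limiting measure under $\sigma$ and under $Tw_j\sigma$ is $O(\delta)$.

Outside $\mathcal E$, only the set $A$ to the left of the largest gap contributes. Its cutoffs and indicators equal $1$, and $\sum_i\psi_{A,i}=\Phi(\tau)+o(1)$. Consequently

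$$\int\Phi\,dJ_j=\sum_kc_{jk}\int\Phi(s)\,s^{-1}dQ_k+O(\delta).$$

Letting $\delta\to0$ proves (18).

Applying $\Delta$ to the first index of $c_{jk}$ gives exactly the matrix (12). So (17) and (18) combine into

$$s\,q'=M_n\,q,\qquad 0<s<h.$$

Thus $q(s)=e^{tM_n}q(se^{-t})$ for every $t>0$, with $q\ge0$ throughout. By the Perron–Frobenius theorem, $e^{tM_n}$ contracts the positive cone to the ray of $\beta_n$ as $t\to\infty$. Hence $q(s)=m\,\beta_n\,s^{\lambda_n-1}$. Integrating $\sum q_k$ and inverting (17) give (14), and the local law is proved. This last step is what erases all dependence on the dissipative range.

Let us now compute the exponents. We return to $L=e^T$. In the unforced state $C_n$ is the invariant probability density of the $n$ particles, so it is balanced below $1$. Its pair marginal is proportional to $1/W$. This gives $\limsup C_n(\tau>s)\le\binom n2(1-s)$, and therefore $m=1$.

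Take $n+1$ particles in this state and integrate $T$ times (11) over $\{\tau\le s\}$. The right side is given by (14). For each term on the left, apply (14) to the $n$-particle marginal, with a weight equal to $1$ for $\tau\le s$ and to $0$ for $\tau\ge s+\delta$, and evaluate it at $s-\delta$. The layer $|\tau-s|\le\delta$ has mass and flux $O(\delta)$, so each term tends to $b_n(j)s^{\lambda_{n+1}-1}$. We get

$$(n+1)\,b_n(j)=(n-j)\,b_{n+1}(j)+j\,b_{n+1}(j+1). \tag{19}$$

The Bernstein polynomials $B_{n,k}(u)=\binom nku^k(1-u)^{n-k}$ satisfy

$$(n-1)B_{n-2,j-1}=(n-j)B_{n-1,j-1}+jB_{n-1,j}.$$

By (19), the rule $\rho(B_{n-2,j-1})=b_n(j)/[n(n-1)]$ therefore defines a single linear functional on polynomials. Put $\mathcal N(G)=-\rho(G'')$. Since $B_{n,k}''=n(n-1)(B_{n-2,k-2}-2B_{n-2,k-1}+B_{n-2,k})$, we find

$$\mathcal N(B_{n,k})=\beta_n(k)\quad(0<k<n),\qquad \mathcal N(u^n)=\mathcal N\big((1-u)^n\big)=-\lambda_n/2. \tag{20}$$

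The last formula also holds for $n=0,1$. Expanding $(1-u)^n$ in it gives the first relation in (3).

For the second, apply $-2\,\mathcal N$ in $u'$, and then $\mathcal N$ in $u$, to the identity $\sum_kB_{n,k}(u)(1-u')^k=(1-uu')^n$. With (13) this gives

$$\lambda_n(\lambda_n-1)-\tfrac12\lambda_n^2=-\tfrac12\sum_k(-1)^k\binom nk\lambda_k^2.$$

Adding half of the first relation in (3) yields the second.

By (20) and Hausdorff's moment theorem [12], $G\mapsto\mathcal N(u(1-u)G)$ is integration against a finite symmetric positive measure on $[0,1]$. In particular $\lambda_n=\mathcal N(1-u^n-(1-u)^n)$ is nondecreasing and $O(n)$. More precisely, for large $n$,

$$c\,\ln\ln n\le\lambda_n\le C(\ln\ln n)^2. \tag{21}$$

To see this, let $\pi_l(k)$ be the probability that $l$ objects drawn without replacement from $n$, of which $k$ are marked, are all of the same kind. Equations (20) and (13) give

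$$\lambda_n-\lambda_l=\sum_k\beta_n(k)\pi_l(k),\qquad \lambda_n=\sum_k\beta_n(k)(\lambda_n-\lambda_k).$$

Take $l=\lfloor n^{1/2}/2\rfloor$. For $k\le n^{1/2}$ we have $\pi_l(k)\ge1/2$, so $\sum_{k\le n^{1/2}}\beta_n(k)\le2(\lambda_n-\lambda_l)$. The second identity then gives $\lambda_n\le3\lambda_n(\lambda_n-\lambda_l)$, and the lower bound follows by iteration.

For the upper bound, put $d=\lambda_n-\lambda_{\lfloor n^{2/3}\rfloor}$ and $\Sigma=\sum_{k\le n^{2/3}}\beta_n(k)$. Since $\pi_l(k)\le2e^{-l\min(k,n-k)/n}$, the first identity gives $d\le2\Sigma+o(1)$. The second gives $\lambda_n\ge d\,\Sigma$. Hence $d\le C\sqrt{\lambda_n}$, and $\sqrt{\lambda_n}$ changes by a bounded amount under $n\to\lfloor n^{2/3}\rfloor$. This proves (21).

An atom of the Hausdorff measure at $0$ or $1$ would make $\lambda_n$ grow linearly. So this measure equals $u(1-u)\nu(du)$ with $\nu$ on $(0,1)$, which proves (4). By symmetry $\lambda_p=\int(1-u^{p-1})\,2u\,\nu(du)$. There is thus a subordinator $Y_t$, that is, an increasing Lévy process, with

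$$\mathbb E\,e^{-(p-1)Y_t}=e^{-t\lambda_p},\qquad p\ge1. \tag{22}$$

We turn to the structures, statement (A). The sampled points have law $C_n$. Take a subsequential limit in law of the $\tau_{ab}$. In the limit $\max(\tau_{ab},\tau_{ba})$ is an ultrametric whose entries are uniform on $(0,1)$. Its balls of radius $e^{-t}$ form the limiting partition.

Weights of level $h$ generate the information carried by the variables $\max(\tau_{ab},h)$. Given this information, and $\tau_A\le h$, the local law shows that $\tau_A\le s$ has probability $(s/h)^{\lambda_{|A|}}$. So a set $A$ contained in a block is separated with intensity $\lambda_{|A|}$, whatever the past.

By (16) with $b=c$, a block never splits into three or more parts. By the other case of (16), with a rational $h'$, two blocks never split simultaneously.

Encode a bipartition of a block by signs, up to a global flip. The indicators that the signs agree on $A$, as $A$ varies, span all even functions of the signs, as one sees by expanding them in products of signs. The separation intensities therefore determine linearly the intensity of each bipartition. By (4), the rates stated in (A) give the separation intensities $\lambda_{|A|}$, so they are the required ones. They depend only on the current partition, so the limit is the stated Markov chain.

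For the structure functions, translation invariance gives, in both states,

$$\frac Lr\langle\delta\theta^n\rangle=\int(1-R/r)_+\,C_n\,d^nx. \tag{23}$$

The factor $(1-R/r)_+$ may be replaced in the limit by the indicator of $\tau\le s$, because the limit in (14) is continuous in $s$.

In the unforced state (23) therefore tends to $s^{\lambda_n}$. The measure $(L/r)\,u\,\mathbb P(\delta\theta\in du)$ is a probability on $[0,1]$, and by (22) its moments converge to those of $e^{-Y_t}$ with $t=\ln(1/s)$. It thus converges to the law of $e^{-Y_t}$. This gives the limiting distribution of the increments and the first formula in (5).

For the gradients, let $N(t)$ be the $C_n$-measure of $\{R\le e^t\}$, and fix $\epsilon\in(0,1)$. There is a $t_0$ such that, for $t_0\le t\le T/2$,

$$N(2t)\le2^{\lambda_n+1}N(t)\quad\Longrightarrow\quad 2^{\lambda_n-\epsilon}\le\frac{N(t)}{N(t/2)}\le2^{\lambda_n+\epsilon}.$$

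Otherwise, along a sequence of counterexamples with $t\to\infty$, restrict $C_n/N(t)$ to $\{R\le e^{2t}\}$. These measures are balanced below $1$, with $2t$ in place of $T$, and they contradict (14).

The premise holds at $t=T/2$ for large $T$, and it propagates under halving. We reach some $t_1\in[t_0/2,t_0)$ with

$$c\,T^{-\lambda_n-\epsilon}\le N(t_1)\le C\,T^{-\lambda_n+\epsilon}.$$

As a function of the differences, $C_n$ is a positive solution of $\mathcal L^*C_n=0$. On bounded sets this equation is uniformly elliptic, with uniformly Lipschitz coefficients by (2). Harnack's inequality [13] makes $L\,C_n(0,\dots,0)$ comparable to $N(t_1)$, with constants independent of $T$. Since $\epsilon$ is arbitrary, (B) is proved.

It remains to treat the forced state, where $C_n$ changes sign. Let $\Sigma_n$ be the source in (7), so that $C_n=\int_0^\infty e^{t\mathcal L^*}\Sigma_n\,dt$. Each term of $\Sigma_n$ has zero integral in one variable $x_a$, and $L^1$ norm at most $C\|C_{n-2}\|_1/L$.

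Couple two copies of particle $a$ in the same velocity, with independent molecular noises until they meet. Their separation has generator $W\partial_x^2$, so their mean meeting time is at most

$$\int_0^L\frac{\min(x,L-x)}{W(x)}\,dx\le CL.$$

By the Markov property, the $L^1$ norm of each term decays at least like $Ce^{-ct/L}$. Induction gives $\|C_n\|_1\le C^nn!$.

Now put $G_n=\Sigma_n+C_n/L$, whose norm is $O(1/L)$, and split it into positive and negative parts $G_n^\pm$. Then

$$C_n=\sigma^+-\sigma^-,\qquad \sigma^\pm=(L^{-1}-\mathcal L^*)^{-1}G_n^\pm\ge0.$$

These measures have bounded masses, and $\int\mathcal LH\,d\sigma^\pm=O(L^{y-1})$ for test functions of level $y$. They are thus balanced below $1$. By (14) and (23), along a diagonal subsequence,

$$\frac LrS_n(r)\to\alpha_ns^{\lambda_n},\qquad 0\le\alpha_n\le C^nn!,$$

for all even $n$ and all $s\in(0,1)$.

The bound on $\alpha_n$ makes the moment problem determinate [12]. The symmetric measures $(L/r)\,u^2\,\mathbb P(\delta\theta\in du)$ therefore converge, with all their moments, to measures $\mu_s$. For $s<s'$ and $t=\ln(s'/s)$, comparing moments by (22) shows that $\mu_s$ is obtained from $\mu_{s'}$ by multiplying $u$ by $e^{-Y_t}$ and averaging with the weight $e^{-Y_t}$. Hence, for real $p\ge2$,

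$$\int|u|^{p-2}d\mu_s=(s/s')^{\lambda_p}\int|u|^{p-2}d\mu_{s'}.$$

This proves (C), provided that $S_p(r)\ge c\,r/L$, where constants may now depend on $s$ and $p$.

For $p=2$, solve $(WC_2)''=-F_L$ with $\int C_2=0$. Let $G$ be the periodic solution of $G''=-F_L$ with zero mean. It is positive definite and of size $1/L$. Then

$$WC_2(x)=G(x)-G(0)+\frac{\int[G(0)-G]/W}{\int1/W}.$$

The last term is at least $c/(LT)$, while $G(x)-G(0)=O(x^2/L^3)$. Equation (23) gives $S_2(r)\ge c\,r/L$.

For $p>2$, note that given $v$ the increment $\delta\theta$ is Gaussian, with variance

$$V=\int_0^\infty V_t\,dt,\qquad V_t=\iint F_L(y-y')\,k_t(y)k_t(y')\,dy\,dy'.$$

Here $k_t(y)$ is the probability, given $v$, that a particle at $y$ at time $-t$ lies in $[0,r]$ at time $0$. The coupling gives $\langle V_t\rangle\le CrL^{-2}e^{-ct/L}$. For a large constant $t_0$, the truncated variance $V'=\int_0^{t_0L}V_t\,dt$ therefore still has $\langle V'\rangle\ge c\,r/L$.

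The process $X_t=L^{-1}\int k_t$ is a nonnegative martingale of mean $r/L$, because $v$ is white in time and homogeneous. Also $V_t\le CX_t^2/L$. The event $\{\sup X_t\le\epsilon\}$ thus contributes at most $C\epsilon t_0r/L$ to $\langle V'\rangle$, which is less than half of it for a small fixed $\epsilon$. By Doob's inequality, the complementary event has probability at most $r/(\epsilon L)$. Hölder's inequality on that event gives $\langle V^{p/2}\rangle\ge c\,r/L$, which completes the proof of (C).

It is instructive to compare with the perturbative predictions. At $\xi=1$ the Padé approximants of Ref. [3] give $\zeta_4=8/5$ and $\zeta_6=12/7$. The true power of $r$ is $1$, as the coalescence found in Ref. [7] suggests. A peak without internal structure would give this power and nothing else, that is, $\lambda_p=0$.

Equation (6) shows instead that $S_p/r$ is proportional to $(S_2/r)^{\lambda_p}$ across the inertial range. By (21), these exponents neither grow linearly nor saturate. They also control the tails of the gradient distribution: by (5), the flatness of $\phi$ in the unforced state is

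$$\frac{\langle\phi^4\rangle}{\langle\phi^2\rangle^2}=\frac L\eta\,\Big(\ln\frac L\eta\Big)^{(3-\sqrt7)/2+o(1)}.$$

In conclusion, the model of Ref. [3] has an exactly solvable point far from its Gaussian limit. There the structures appear explicitly, as a fragmentation on logarithmic scales, and their splitting law determines the anomalous exponents at integer and non-integer orders alike. The results concern $\xi=1$ and ordinary diffusion. They do not give the exponents $\zeta_p$ for $0<\xi<1$, where the gaps are correlated, nor the moments of order below one (below two in the forced state).

**References**

[1] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968); Phys. Rev. Lett. **72**, 1016 (1994).

[2] K. Gawędzki and A. Kupiainen, Phys. Rev. Lett. **75**, 3834 (1995); M. Chertkov, G. Falkovich, I. Kolokolov and V. Lebedev, Phys. Rev. E **52**, 4924 (1995); B. Shraiman and E. Siggia, C. R. Acad. Sci. Paris **321**, 279 (1995).

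[3] M. Vergassola and A. Mazzino, Phys. Rev. Lett. **79**, 1849 (1997), chao-dyn/9702014.

[4] L. Ts. Adzhemyan and N. V. Antonov, Phys. Rev. E **58**, 7381 (1998), chao-dyn/9806004; see also N. V. Antonov and J. Honkonen, nlin/0010029.

[5] M. Chertkov, I. Kolokolov and M. Vergassola, Phys. Rev. E **56**, 5483 (1997).

[6] S. Armstrong and S. Zahedi, *Anomalous scaling of structure functions in self-similar random incompressible flows*, arXiv:2612.50939.

[7] K. Gawędzki and M. Vergassola, Physica D **138**, 63 (2000), cond-mat/9811399.

[8] A. Gabrielli and F. Cecconi, *Diffusion, super-diffusion and coalescence from single step*, arXiv:0709.2333.

[9] J. Bertoin, Probab. Theory Relat. Fields **121**, 301 (2001).

[10] C. Howitt and J. Warren, Ann. Probab. **37**, 1237 (2009); J. Warren, *Sticky particles and stochastic flows*, arXiv:1409.6946.

[11] J. Bertoin and J.-F. Le Gall, Ann. Inst. H. Poincaré Probab. Statist. **41**, 307 (2005); D. A. Dawson and Z. Li, Ann. Probab. **40**, 813 (2012).

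[12] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Chaps. VII and XV.

[13] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001), Theorem 8.20.
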